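\documentclass{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On unavoidable formulas with reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a formula with reversal with $m$ two-way variables and $n$ one-way variables is unavoidable
if and only if it divides the Zimin formula with reversal $Z_{m,n}$.
This settles a conjecture of Currie, Mol, and Rampersad, who proved it for $n\le2$.
The formula $ABACA.ABDCA.D^R$ refutes a second conjecture of the same authors.
One infinite word over $(2+o(1))N\log_2N$ letters avoids all the avoidable formulas with reversal with at most $N$ variables.
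Every avoidable pattern is avoidable on forests, with a number of colors that does not depend on the degree.
Thus a conjecture of Grytczuk, known to fail for $C_4$-minor-free graphs, holds for forests.
\end{abstract}

\section{Introduction}\label{sec:intro}

We write $w^R$ for the mirror image of a word $w$.
\emph{Variables} are denoted by capital letters, and every variable $X$ comes with a second symbol $X^R$.
A \emph{formula with reversal} is a finite set of non-empty words over these symbols.
These words are its \emph{fragments}, and we display them with dots in between.
A formula is \emph{ordinary} if it uses no symbol $X^R$, and a \emph{pattern} is an ordinary formula with one fragment.

Assign a non-empty word $h(X)$ to every variable and set $h(X^R)=h(X)^R$.
If the morphism $h$ sends every fragment of a formula $f$ to a factor of $w$, then $h$ is an \emph{occurrence} of $f$ in $w$.
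If there is no such $h$, then $w$ \emph{avoids} $f$.
The formula is \emph{avoidable} if some infinite word over a finite alphabet avoids it,
and the least size of such an alphabet is its \emph{avoidability index}.
The empty formula is unavoidable.

A variable $X$ of $f$ is \emph{two-way} if both $X$ and $X^R$ appear in $f$, and \emph{one-way} otherwise.
After renaming, we assume that one-way variables appear without the mark $R$.
A formula $f$ \emph{divides} a formula $f'$ if some non-erasing morphism $g$ sends every fragment of $f$ to a factor of a fragment of $f'$.
Here $g(X^R)$ must be obtained by reading $g(X)$ backwards and exchanging $Y$ with $Y^R$ for every variable $Y$.
A divisor of an unavoidable formula is unavoidable.

Consider the words defined by
$$z_{m,0}=X_1X_2\cdots X_m\qquad\text{and}\qquad z_{m,n}=z_{m,n-1}\,Y_n\,z_{m,n-1}.$$
The \emph{Zimin words} are the words $Z_n=z_{0,n}$.
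Ordinary formulas are classified by the theorem of Bean, Ehrenfeucht, and McNulty and of Zimin
(see also~\cite{Lothaire}, and~\cite{CMR} for the language of formulas).

\begin{theorem}[\cite{BEM,Zimin}]\label{thm:zimin}
An ordinary formula with $n$ variables is unavoidable if and only if it occurs in $Z_n$.
\end{theorem}

Currie, Mol, and Rampersad~\cite{CMR} asked for the corresponding theorem with reversal.
The fragments of their \emph{Zimin formula with reversal} $Z_{m,n}$ are all the words obtained from $z_{m,n}$
by putting the mark $R$ on any set of occurrences of $X_1,\ldots,X_m$.
They made two conjectures about an unavoidable formula $f$ with $m$ two-way and $n$ one-way variables.
\begin{itemize}
 \item The formula $f$ divides $Z_{m,n}$~\cite[Conjecture 5.1]{CMR}.
 \item Deleting the two-way variables from $f$ leaves an unavoidable formula~\cite[Conjecture 5.2]{CMR}.
\end{itemize}
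They proved the first one for $n\le2$, and later determined the minimal avoidable formulas with reversal on three variables~\cite{CMRbases}.
Ochem~\cite{Ochem} showed that the avoidability index of formulas with reversal is unbounded.
We know of no earlier upper bound on this index in terms of the number of variables.

Our method comes from the study of $ABACA.ABCA$ by Ochem and Rosenfeld~\cite{OR}.
They use the morphism $x\mapsto x\texttt{01}$, whose images are periodic except at one free position in each period.
A factor that they call gentle has a fixed position modulo $3$, and this lets them pull an occurrence back to the word written in the free positions.
We use longer periods and make every single letter gentle.
We choose the free position only once the occurrence is known, so that it misses the two-way variables.
We then run the argument backwards, with a Zimin word in the free positions.
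Choosing a position missed by the variables is a classical device in proofs of Theorem~\ref{thm:zimin}, see~\cite{BEM,BMT,Sapir}.
Forcing two-way variables to be letters by means of a periodic word is standard for formulas with reversal~\cite{CMR}.

In Section~\ref{sec:main}, we prove the first conjecture.
In Section~\ref{sec:counter}, we disprove the second one.
In Section~\ref{sec:word}, we bound the avoidability index of formulas with reversal.
In Section~\ref{sec:forests}, we show that every avoidable pattern is avoidable on forests.

\section{Formulas that divide $Z_{m,n}$}\label{sec:main}

Fix $q\ge1$, and suppose that every letter of an alphabet has a \emph{phase} in $\{0,\ldots,q-1\}$.
A word is \emph{regular} if the phase increases by $1$ modulo $q$ from each letter to the next.

Let $f$ be a formula with reversal.
For a set $K$ of one-way variables, $f_K$ denotes the ordinary formula obtained by deleting
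all the variables outside $K$ and discarding empty fragments.
A \emph{$q$-layout} of $f$ is a triple $(K,b,e)$, where $K$ is a set of one-way variables
and $b$ and $e$ map the variables of $f$ to $\{0,\ldots,q-1\}$, such that:
\begin{enumerate}[(L1)]
 \item If $XY$ is a factor of a fragment when the marks $R$ are ignored, then $b(Y)\equiv e(X)+1\pmod q$.
 \item If $X\notin K$, then $1\le b(X)\le e(X)$. If $X$ is two-way, then moreover $b(X)=e(X)$.
\end{enumerate}

\begin{lemma}\label{lem:down}
Let $h$ be an occurrence of $f$ in a regular word that maps every two-way variable to a single letter of non-zero phase.
Let $K$ be the set of variables whose image contains a letter of phase $0$,
and let $b(X)$ and $e(X)$ be the phases of the first and last letters of $h(X)$.
Then $(K,b,e)$ is a $q$-layout of $f$.
\end{lemma}

\begin{proof}
No two-way variable is in $K$.
We have $h(X^R)=h(X)$ for every two-way variable $X$, so (L1) holds because the image of a fragment is regular.
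If $X\notin K$, then the phases in $h(X)$ are consecutive and non-zero, which gives (L2).
\end{proof}

\begin{lemma}\label{lem:up}
If $f$ has a $q$-layout $(K,b,e)$ such that $f_K$ is unavoidable, then $f$ divides $Z_{q-1,|K|}$.
\end{lemma}

\begin{proof}
Let $k=|K|$ and $I=X_1\cdots X_{q-1}$.
Give phase $i$ to $X_i$ and phase $0$ to every $Y_j$.
The \emph{trace} of a word is obtained by deleting its letters of non-zero phase.
The word $z_{q-1,k}$ is $Z_k$ with $I$ inserted at both ends and between any two consecutive letters.
A regular word with trace $a_1\cdots a_i$ is a factor of $Ia_1I\cdots a_iI$.
So a regular word whose trace is a factor of $Z_k$ is a factor of $z_{q-1,k}$.

By Theorem~\ref{thm:zimin}, $f_K$ has an occurrence $g$ in $Z_k$.
We define a morphism $h$ as follows.
\begin{itemize}
 \item If $X\notin K$, then $h(X)=X_{b(X)}X_{b(X)+1}\cdots X_{e(X)}$.
 \item If $X\in K$ and $g(X)=a_1\cdots a_i$, then $h(X)=u\,a_1Ia_2\cdots Ia_i\,v$.
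 Here $u=X_{b(X)}\cdots X_{q-1}$ and $v=X_1\cdots X_{e(X)}$, where $u$ is empty if $b(X)=0$ and $v$ is empty if $e(X)=0$.
\end{itemize}
In both cases, $h(X)$ is a non-empty regular word that begins with phase $b(X)$ and ends with phase $e(X)$.

Take a fragment of $f$ and ignore its marks $R$.
Its $h$-image is regular by (L1).
The trace of this image is either empty or the $g$-image of a fragment of $f_K$.
Thus the image is a factor of $z_{q-1,k}$.
By (L2), every two-way variable $X$ is mapped to a single letter $X_i$, and we set $h(X^R)=X_i^R$.
Since $Z_{q-1,k}$ allows every choice of marks on the letters $X_i$, the morphism $h$ shows that $f$ divides $Z_{q-1,k}$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $f$ be a formula with reversal with $m$ two-way variables and $n$ one-way variables.
The following are equivalent.
\begin{enumerate}[(i)]
 \item $f$ is unavoidable.
 \item $f$ has an $(m+1)$-layout $(K,b,e)$ such that $f_K$ is unavoidable.
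 \item $f$ divides $Z_{m,n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:up} shows that (ii) implies (iii), since $z_{m,|K|}$ is a prefix of $z_{m,n}$.

That (iii) implies (i) is known~\cite{CMR}, and we recall the argument.
Every infinite word over a finite alphabet contains all the factors of some recurrent word $w$,
that is, of a word in which every factor appears infinitely often.
Map $X_1,\ldots,X_m$ to $m$ consecutive letters of $w$.
If the image $v$ of $z_{m,j-1}$ is a factor of $w$, then so is $vyv$ for some non-empty $y$, and we map $Y_j$ to $y$.
A letter is its own mirror image, so we obtain an occurrence of $Z_{m,n}$.
Thus $Z_{m,n}$ and its divisors are unavoidable.

It remains to show that (i) implies (ii). Let $q=m+1$.
For every set $K$ of one-way variables such that $f_K$ is avoidable, choose an infinite word over a finite alphabet that avoids $f_K$.
Let $c=c_0c_1\cdots$ be the letter by letter product of these finitely many words, or a constant word if there are none.
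An occurrence in $c$ projects to an occurrence in each coordinate.
So $f_K$ occurs in $c$ only if it is unavoidable.

Consider the word $w=w_0w_1\cdots$ given by
$$w_i=\left(i\bmod 3,\ i\bmod q,\ c_{\lfloor i/q\rfloor}\right).$$
By (i), $f$ has an occurrence $h$ in $w$.
Because of the first coordinate, the mirror image of a factor of length at least $2$ is never a factor of $w$.
So $h$ maps every two-way variable to a single letter.
There are $m<q$ two-way variables, so some residue $r$ modulo $q$ is the second coordinate of none of these letters.

Give the letter $(i,j,a)$ the phase $(j-r)\bmod q$.
Then $w$ is regular, and Lemma~\ref{lem:down} gives a $q$-layout $(K,b,e)$.
Let $\pi$ be the morphism that maps $(i,j,a)$ to $a$ if $j=r$ and erases it otherwise.
We have $\pi(w)=c$, so $\pi$ maps factors of $w$ to factors of $c$.
Moreover, $\pi(h(X))$ is non-empty exactly when $X\in K$.
Hence $\pi\circ h$ is an occurrence of $f_K$ in $c$, and $f_K$ is unavoidable.
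\end{proof}

\begin{corollary}
Deciding whether a formula with reversal is unavoidable is in NP.
\end{corollary}

\begin{proof}
A layout has polynomial size and can be checked in polynomial time.
By Theorem~\ref{thm:main}, it remains to certify that an ordinary formula is unavoidable, which is the classical case.
Let $f$ be ordinary, non-empty, and unavoidable, and take an occurrence of $f$ in $Z_t$ with $t$ minimal.
Give phase $1$ to $Y_1$ and phase $0$ to the other letters.
Lemma~\ref{lem:down} gives a $2$-layout $(K,b,e)$, and erasing $Y_1$ gives an occurrence of $f_K$ in a copy of $Z_{t-1}$.
So $f_K$ is unavoidable, and it has fewer variables than $f$ by the minimality of $t$.
Repeating this step leads to the empty formula.
The resulting sequence of layouts is a certificate by Lemma~\ref{lem:up}.
\end{proof}

\section{A counter-example to the second conjecture}\label{sec:counter}

Consider the formula
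$$f=ABACA.ABDCA.D^R,$$
whose only two-way variable is $D$.
Map $A$ and $D$ to $X_1$, $B$ to $Y_1$, and $C$ to $Y_2$.
The first two fragments are both sent to the prefix $X_1Y_1X_1Y_2X_1$ of $z_{1,2}$, and the third one is sent to $X_1^R$.
So $f$ divides $Z_{1,2}$ and is unavoidable.

Deleting $D$ leaves $ABACA.ABCA$, which is avoided by an infinite binary word~\cite{OR}.
Thus Conjecture 5.2 of~\cite{CMR} is false.

Condition (ii) of Theorem~\ref{thm:main} is the correct form of that conjecture:
some one-way variables may have to be deleted together with the two-way variables.
Here we can take $K=\{B,C\}$, with $b=e=1$ on $A$ and $D$, and $b=e=0$ on $B$ and $C$.
Then $f_K=BC$.

\section{A word that avoids every avoidable formula with $N$ variables}\label{sec:word}

Let $N\ge1$, let $s$ be the least positive integer such that $2^s\ge2s(N+1)$, and let $q=s(N+1)$.
Notice that $s\ge2$ and $q\ge4$.
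The alphabet $\Gamma=\{0,\ldots,q-1\}\times\{0,1\}$ has size
$$\kappa(N)=2s(N+1)=(2+o(1))N\log_2N.$$
The two coordinates of a letter are called its \emph{residue} and its \emph{bit}.
Since $|\Gamma|\le2^s$, we can give each letter $a$ its own binary word $\gamma(a)$ of length $s$.
We do this so that $\gamma((0,0))$ begins with $0$.

Let $\mu(a)$ be the word of length $q$ whose residues are $0,1,\ldots,q-1$ and whose bits spell $\gamma(a)^{N+1}$.
Let $U_N=u_0u_1\cdots$ be the fixed point of $\mu$ that begins with $(0,0)$.
The residue of $u_i$ is $i\bmod q$.
Since $q\ge3$, the mirror image of a factor of length at least $2$ is never a factor of $U_N$.

\begin{lemma}\label{lem:decode}
Let $E$ be a set of at most $N$ residues.
Call a non-empty factor of $U_N$ \emph{admissible} if the residue of its last letter is in $E$.
There exist a residue $r\notin E$ and a map $\pi$ from admissible factors to (possibly empty) factors of $U_N$ such that:
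\begin{itemize}
 \item $|\pi(v)|$ is the number of letters of residue $r$ in $v$. In particular, $|\pi(v)|<|v|$.
 \item $\pi(vv')=\pi(v)\pi(v')$ whenever $v$, $v'$, and $vv'$ are admissible.
\end{itemize}
\end{lemma}

\begin{proof}
The residues split into $N+1$ intervals $\{js,\ldots,js+s-1\}$.
One of these intervals misses $E$, and we let $r$ be its least element.
An admissible factor $v$ does not end with a residue of this interval.
So every letter of residue $r$ in $v$ is followed by at least $s-1$ more letters of $v$.
If this letter is at position $iq+r$ in $U_N$, then the bits of these $s$ letters spell $\gamma(u_i)$.
Thus they determine $u_i$.

Let $\pi(v)$ be the sequence of letters decoded in this way, from left to right.
It depends only on the word $v$.
It is a factor of $U_N$, since consecutive letters of residue $r$ correspond to consecutive values of $i$.
The two properties follow from the definition.
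\end{proof}

\begin{theorem}\label{thm:word}
The word $U_N$ avoids every avoidable formula with reversal with at most $N$ variables.
In particular, the avoidability index of such a formula is at most $\kappa(N)$.
\end{theorem}

\begin{proof}
Let $h$ be an occurrence in $U_N$ of a formula $f$ with at most $N$ variables.
We show by induction on $\sum_X|h(X)|$ that $f$ is unavoidable.
This is clear if $f$ is empty.

Otherwise, apply Lemma~\ref{lem:decode} to the set $E$ of the residues of the last letters of the words $h(X)$.
Give phase $(j-r)\bmod q$ to the letters of residue $j$.
Every two-way variable is mapped to a single letter, and this letter has non-zero phase since $r\notin E$.
So Lemma~\ref{lem:down} gives a $q$-layout $(K,b,e)$.

The image of every variable and of every fragment is admissible, and $\pi(h(X))$ is non-empty exactly when $X\in K$.
Hence $X\mapsto\pi(h(X))$ is an occurrence of $f_K$ in $U_N$ with smaller total length.
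By induction, $f_K$ is unavoidable.
By Lemma~\ref{lem:up}, $f$ divides $Z_{q-1,|K|}$, so $f$ is unavoidable.
\end{proof}

The size of $\Gamma$ is optimal up to a factor $O(\log N)$ for a word with this property.
Indeed, for $1\le j\le N$, the formula $A_1\cdots A_jA_1.A_1^R.\cdots.A_j^R$ is avoidable,
since its first fragment is too long for it to divide $Z_{j,0}$.
It occurs in every word with two equal letters at distance $j$.
So a word that avoids these $N$ formulas uses at least $N+1$ letters.
We do not know whether $O(N)$ letters suffice.

\section{Patterns on forests}\label{sec:forests}

For a pattern $p$ and an undirected graph $G$, let $\lambda(p,G)$ be the least number of colors in a vertex coloring
such that the word read along any simple path avoids $p$.
Grytczuk~\cite{Grytczuk} conjectured that if $p$ is avoidable, then $\lambda(p,G)$ is bounded in terms of $p$ and the maximum degree of $G$.
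He proved this for patterns in which every variable appears at least twice.
Ochem and Rosenfeld~\cite{OR} disproved the conjecture with $C_4$-minor-free graphs of maximum degree $3$.
We show that it holds for $C_3$-minor-free graphs, whatever their degree.

\begin{theorem}\label{thm:forests}
If $p$ is an avoidable pattern with at most $N$ variables, then $\lambda(p,F)\le\kappa(N+2)$ for every forest $F$.
\end{theorem}

We color vertices according to their depth, as Bre\v{s}ar et al.~\cite{trees} do for the pattern $AA$.
A path then reads one factor of a word backwards and another one forwards, which brings in reversal.

We need a property of Zimin words.
Fix $k$ and write $\overline{Y_j}=Y_{j+k}$.
If $a_1\cdots a_i$ is a factor of $Z_n$, then
\begin{equation}\label{eq:shift}
Z_k\,\overline{a_1}\,Z_k\,\overline{a_2}\cdots\overline{a_i}\,Z_k\quad\text{is a factor of }Z_{n+k}.
\end{equation}

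\begin{lemma}\label{lem:concat}
If $p_1$ and $p_2$ are unavoidable (or empty) patterns with no common variable, then $p_1p_2$ occurs in a Zimin word.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:zimin}, $p_1$ and $p_2$ have occurrences $g_1$ and $g_2$ in Zimin words.
Write $Z_k=vv'$ such that $g_1(p_1)$ is a suffix of $v$.
In the images of $g_2$, replace every letter $a$ by $v'\,\overline{a}\,v$, and call the result $g_2'$.
By~\eqref{eq:shift}, $v\,g_2'(p_2)\,v'$ is a factor of a Zimin word.
It contains $g_1(p_1)g_2'(p_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forests}]
Let $U=U_{N+2}=u_0u_1\cdots$, and let $q$ be its number of residues.
Choose a root in every tree of $F$ and give the color $u_d$ to the vertices at depth $d$.
Suppose that the word read along some path is $h(p)$, where $h$ is non-erasing.
We show that $p$ is unavoidable.

The \emph{top} of the path is its vertex of least depth.
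Along the path, the residues decrease by $1$ until the top and then increase by $1$.
The factorization of $h(p)$ into images of variables cuts the path into pieces.

Suppose first that the top is an internal vertex of its piece, and let $X$ be the corresponding variable.
Then $h(X)$ contains three consecutive letters with residues $j+1,j,j+1$.
Since $q\ge3$, this happens nowhere else on the path, so $X$ appears only once in $p$.
We replace $X$ by two new variables, cutting $h(X)$ just before the top.
If the new pattern is unavoidable, then so is $p$.

So we may assume that $p$ has at most $N+1$ variables and that the top is an end of its piece.
A pattern is unavoidable if and only if its mirror image is.
Reading the path backwards if necessary, we may thus write $p=p_1p_2$, with $p_1$ possibly empty, such that
$$h(p_2)=u_du_{d+1}\cdots\qquad\text{and}\qquad h(p_1)^R=u_{d+1}u_{d+2}\cdots$$
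are factors of $U$, where $d$ is the depth of the top.
If $X$ appears in both $p_1$ and $p_2$, then $h(X)$ and $h(X)^R$ are factors of $U$, so $h(X)$ is a single letter.

Let $E$ consist of the residue of the top, the residue of the first letter of $h(X)$ for every $X$ in $p_1$,
and the residue of the last letter of $h(X)$ for every $X$ in $p_2$.
Each variable contributes one residue, so $|E|\le N+2$.
Apply Lemma~\ref{lem:decode}, and give phase $(j-r)\bmod q$ to the letters of residue $j$.
The phase $t$ of the top is non-zero.

Let $K$ be the set of variables whose image contains a letter of phase $0$.
No variable of $K$ appears in both $p_1$ and $p_2$.
Let $p_1'$ and $p_2'$ be obtained from $p_1$ and $p_2$ by deleting the variables outside $K$.
Then $X\mapsto\pi(h(X))$ is an occurrence of $p_2'$ in $U$,
and $X\mapsto\pi(h(X)^R)$ is an occurrence of the mirror image of $p_1'$ in $U$.
By Theorem~\ref{thm:word}, each of $p_1'$ and $p_2'$ is unavoidable or empty.
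By Lemma~\ref{lem:concat}, $p_1'p_2'$ has an occurrence $g$ in a Zimin word.
Write $g(p_1')=a_1\cdots a_i$ and $g(p_2')=c_1\cdots c_j$.

We now fill the free positions as in Lemma~\ref{lem:up}.
We use the letters $X_1,\ldots,X_{q-1}$, of phases $1,\ldots,q-1$,
and two letters $Y_\ell$ and $Y_\ell'$ of phase $0$ for every $\ell$.
For each variable $X$, we define a word $h'(X)$ with the same first and last phases as $h(X)$.
\begin{itemize}
 \item If $X\notin K$, then $h'(X)$ is obtained from $h(X)$ by replacing each letter of phase $\ell$ by $X_\ell$.
 \item If $X$ appears in $p_2'$, then $h'(X)$ is regular and its trace is $g(X)$.
 \item If $X$ appears in $p_1'$, then $h'(X)^R$ is regular and the trace of $h'(X)$ is $g(X)$ with all its letters primed.
\end{itemize}
The word $h'(p_2)$ is regular and begins with phase $t$.
The word $h'(p_1)^R$ is regular and, if non-empty, begins with phase $t+1$ modulo $q$.
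Set
$$I=X_1\cdots X_{q-1},\qquad D=X_{q-1}\cdots X_1,\qquad M=X_{q-1}\cdots X_{t+1}X_tX_{t+1}\cdots X_{q-1}.$$
Then $h'(p)$ is a factor of
$$W=D\,a_1'\,D\,a_2'\cdots D\,a_i'\ M\ c_1\,I\,c_2\,I\cdots c_j\,I.$$

It remains to map $W$ into a Zimin word.
Choose $k$ such that $L=2^{k-1}\ge q$.
The word $Z_k$ is a palindrome of length $2L-1$.
Number its positions from $1$, so that its center is position $L$.
Let $\psi(X_\ell)$ be the letter at position $L+\ell-t$, and write $Z_k=\alpha\,\psi(I)\,\beta$ accordingly.
The letter $\psi(X_t)$ is at the center, so
$$Z_k=\alpha\,\psi(I)\,\beta=\beta^R\,\psi(D)\,\alpha^R=\beta^R\,\psi(M)\,\beta.$$
Set $\psi(Y_\ell)=\beta\,Y_{\ell+k}\,\alpha$ and $\psi(Y_\ell')=\alpha^R\,Y_{\ell+k}\,\beta^R$.
Then
$$\beta^R\,\psi(W)\,\beta=Z_k\,\overline{a_1}\,Z_k\cdots\overline{a_i}\,Z_k\,\overline{c_1}\,Z_k\cdots\overline{c_j}\,Z_k.$$
Since $a_1\cdots a_ic_1\cdots c_j$ is a factor of a Zimin word, so is $\psi(W)$ by~\eqref{eq:shift}.
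Thus $\psi\circ h'$ is an occurrence of $p$ in a Zimin word, and $p$ is unavoidable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMT}
K.~A. Baker, G.~F. McNulty, and W.~Taylor.
Growth problems for avoidable words.
\emph{Theoret. Comput. Sci.} 69 (1989), 319--345.

\bibitem{BEM}
D.~R. Bean, A.~Ehrenfeucht, and G.~F. McNulty.
Avoidable patterns in strings of symbols.
\emph{Pacific J. Math.} 85 (1979), 261--294.

\bibitem{trees}
B.~Bre\v{s}ar, J.~Grytczuk, S.~Klav\v{z}ar, S.~Niwczyk, and I.~Peterin.
Nonrepetitive colorings of trees.
\emph{Discrete Math.} 307 (2007), 163--172.

\bibitem{Lothaire}
J.~Cassaigne.
Unavoidable patterns.
Chapter 3 of M.~Lothaire, \emph{Algebraic Combinatorics on Words}, Cambridge University Press, 2002.

\bibitem{CMR}
J.~D. Currie, L.~Mol, and N.~Rampersad.
On avoidability of formulas with reversal.
arXiv:1703.10522, 2017.

\bibitem{CMRbases}
J.~D. Currie, L.~Mol, and N.~Rampersad.
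Avoidance bases for formulas with reversal.
arXiv:1711.08025, 2017.

\bibitem{Grytczuk}
J.~Grytczuk.
Pattern avoidance on graphs.
\emph{Discrete Math.} 307 (2007), 1341--1346.

\bibitem{Ochem}
P.~Ochem.
A family of formulas with reversal of arbitrarily high avoidability index.
arXiv:2103.07693, 2021.

\bibitem{OR}
P.~Ochem and M.~Rosenfeld.
On some interesting ternary formulas.
arXiv:1706.03233, 2017.

\bibitem{Sapir}
M.~V. Sapir.
\emph{Combinatorial Algebra: Syntax and Semantics}.
Springer, 2014.

\bibitem{Zimin}
A.~I. Zimin.
Blocking sets of terms.
\emph{Math. USSR Sbornik} 47 (1984), 353--364.

\end{thebibliography}

\end{document}
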